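# Codimension three Gorenstein ideals without the Lefschetz hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Khoury and Kustin expressed the alternating presentation matrix of a quadratically presented Artinian Gorenstein ideal of $\Bbbk[x,y,z]$ in terms of its inverse system, assuming that a weak Lefschetz element is given. We remove this hypothesis, and we give a formula for every graded Artinian Gorenstein ideal of $\Bbbk[x,y,z]$ over every field. We then study the hypothesis itself. In characteristic zero we prove the weak Lefschetz property in socle degree at most 8, and in every socle degree under a growth condition on the Hilbert function. In every characteristic we prove that all these algebras have the Sperner property and a weak Lefschetz property with matrix coefficients.

## 1. Introduction

Let $\Bbbk$ be a field, $R=\Bbbk[x,y,z]$, and $\Phi:R_s\to\Bbbk$ a nonzero functional, extended by zero to the other degrees. Put
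$$J=\{f:\Phi(fR)=0\},\qquad A=R/J,\qquad h_i=\dim A_i .$$
Every graded Artinian Gorenstein quotient of $R$ of socle degree $s$ arises this way. The pairing $\Phi(ab)$ on $A$ is perfect. The algebra has the *weak Lefschetz property* (WLP) if, for some linear form $\ell$, all the maps $\ell:A_i\to A_{i+1}$ have maximal rank.

By Buchsbaum and Eisenbud [BE77], $J$ has a *Pfaffian presentation*. This is a homogeneous alternating matrix of odd size whose signed maximal Pfaffians minimally generate $J$ and whose columns minimally generate their syzygies. The ideal is *quadratically presented* if its minimal resolution has the form
$$0\to R(-2n-2)\to R(-n-2)^{n+1}\to R(-n)^{n+1}\to R. \tag{1}$$
In that case $n$ is even and $s=2n-1$.

### Previous results

El Khoury and Kustin computed a Pfaffian presentation from $\Phi$ for linearly presented ideals [EK15]. The main theorem of [EK] assumes that $s=2n-1$, that $J_{n-1}=0$, and that $x$ is a weak Lefschetz element. It then decides whether $J$ is quadratically presented and, if so, gives the matrix. Kunte [Ku] constructs self-dual resolutions of Gorenstein modules of finite length from a Koszul-type resolution.

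It is conjectured that $A$ always has the WLP in characteristic zero. Migliore and Miró-Roig [MM] proposed the quadratically presented case as the next step, and [EK] records it as open. The main known cases of the conjecture are:

- complete intersections [HMNW];
- socle degree $s\le 6$ [BMMNZ];
- $\max h_i\le 6$ [AAISY], or $\max h_i\le s+1$ [BMMN];
- Hilbert functions that attain their maximum at least three times (Miró-Roig; see [Ja], which covers every characteristic).

### New results

Write $\mathbf x=(x,y,z)$ and let $e_1,e_2,e_3$ be the standard basis of $R^3$. Let $T=\Bbbk[t_1,t_2,t_3]$ be a second copy of $R$, with $t=(t_1,t_2,t_3)$. Presentation matrices are written over $T$. For $\xi,\eta\in R^3$ define
$$K(\xi,\eta)=\Phi(\det(\mathbf x,\xi,\eta))\in\Bbbk,\qquad \Lambda(\xi,\eta)=\Phi(\det(t,\xi,\eta))\in T_1 .$$
On *monomial vectors* $\mu e_i$, each value of $K$ and each coefficient of $\Lambda$ is zero or a coefficient of $\Phi$, up to sign.

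**Theorem A.** *Let $\Bbbk$ be any field.*

1. *Let $s=2n-1$. Regard $K$ as a matrix indexed by the $n(n+2)$ vectors $\mu e_i$ with $\deg\mu=n-1$ and with $x\nmid\mu$ if $i=1$. Then $J$ is quadratically presented if and only if $K$ is invertible.*

   *In that case let $S$ be a set of $n+1$ monomials of degree $n$ whose complement is a basis of $A_n$. Let $U_S$ be the matrix whose $(\nu,\xi)$ entry, for $\nu\in S$, is the coefficient of $\nu$ in $\det(t,\mathbf x,\xi)$. Then*
   $$U_S\,K^{-1}\,U_S^{\mathsf T}$$
   *is a Pfaffian presentation of $J$.*

2. *Let $\Phi$ be arbitrary. Choose monomial vectors forming a basis $\mathcal B$ of $A^3/A\mathbf x$, and regard $K$, $\Lambda$ and $C=K-\Lambda$ as matrices indexed by $\mathcal B$. Choose a partition $\mathcal B=P\sqcup P'$ with $|P|=\operatorname{rank}K$ and $K_{PP}$ invertible. Then*
   $$C_{P'P'}-C_{P'P}\Big(\sum_{j=0}^{s}(K_{PP}^{-1}\Lambda_{PP})^j\Big)K_{PP}^{-1}C_{PP'}$$
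   *is a Pfaffian presentation of $J$.*

Part 1 is the main theorem of [EK] with the Lefschetz hypothesis removed. Part 2 also removes all conditions on the degrees. The next two theorems concern the Lefschetz hypothesis itself.

**Theorem B.** *Let $\operatorname{char}\Bbbk=0$ and $n=\lceil s/2\rceil$. Then $A$ has the WLP in each of the following cases:*

1. $h_{n-1}-h_{n-2}\le 3$;
2. $s\le 8$.

*Consequently, a counterexample to the WLP conjecture must have $s\ge9$, $J_3=0$ and $\max h_i\ge 4n-6$.*

Part 1 includes all complete intersections. Part 2 settles the first open compressed Hilbert function, $(1,3,6,10,10,6,3,1)$. In particular it settles the question of [MM] and [EK] for $5\times5$ matrices of quadrics, the first case beyond complete intersections. The bound $4n-6$ is asymptotically twice the bound given by [BMMN].

**Theorem C.** *Let $\Bbbk$ be any field and $\Phi$ arbitrary.*

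1. *(Matching property.) If $i<s/2$, then $\dim A_1V\ge\dim V$ for every subspace $V\subseteq A_i$.*
2. *(Sperner property.) Every ideal of $A$ can be generated by $\max h_i$ elements.*
3. *(WLP with matrix coefficients.) Suppose $\Bbbk$ is infinite and $r\ge\max h_i$. For general $r\times r$ matrices $X,Y,Z$, all the maps*
$$x\otimes X+y\otimes Y+z\otimes Z:\ A_i\otimes\Bbbk^r\to A_{i+1}\otimes\Bbbk^r$$
*have maximal rank.*

All three statements would follow from the WLP. They hold even in positive characteristic, where the WLP can fail.

We do not prove the WLP conjecture in general, nor for all ideals with resolution (1) and $n\ge6$. Theorems A and C do not depend on it.

## 2. Proof of Theorem A

**Lemma 2.1.** *Let $M$ be a homogeneous alternating $m\times m$ matrix with entries in $(x,y,z)$. If $\operatorname{coker}M\cong J$ up to a shift, then $M$ is a Pfaffian presentation of $J$.*

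*Proof.* The rank of $M$ is $m-1$, so $m$ is odd. Let $g$ be the row of minimal generators of $J$ given by the isomorphism, and let $\pi$ be the row of signed maximal Pfaffians. Both are nonzero and annihilate $M$. The entries of $g$ have no common factor, so $\pi=ug$ for some $u\in R$.

The submaximal minors of $M$ are the $\pm\pi_i\pi_j$. They generate the unit ideal away from the origin, because $J$ is locally free of rank one there. Hence $u$ is a nonzero constant. The Buchsbaum–Eisenbud complex of $M$ is therefore the minimal resolution. ∎

### Part 1

The listed vectors form a basis of $\mathcal T=R_{n-1}^3/R_{n-2}\mathbf x$, and $K$ is a well-defined alternating form on $\mathcal T$. (It is a Young flattening in the sense of [LO].)

If $0\ne f\in J_{n-1}$, then $fe_2$ is a nonzero element of the radical of $K$, and $J$ is not quadratically presented.

Suppose $J_{n-1}=0$. Since $K(\xi,\eta)=\Phi((\mathbf x\times\xi)\cdot\eta)$, the radical of $K$ is
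$$\{\xi\in A_{n-1}^3:\mathbf x\times\xi=0\}/A_{n-2}\mathbf x=\operatorname{Tor}_2^R(A,\Bbbk)_{n+1}.$$
Call its dimension $v$. Symmetry of the Hilbert function gives $\dim J_n=n+1$. Self-duality of the minimal resolution then forces its shape to be
$$0\to R(-2n-2)\to \begin{matrix}R(-n-2)^{n+1}\\ \oplus\\ R(-n-1)^v\end{matrix}\to \begin{matrix}R(-n)^{n+1}\\ \oplus\\ R(-n-1)^v\end{matrix}\to R. \tag{2}$$
This is (1) exactly when $v=0$, which proves the criterion.

Now let $K$ be invertible and put $W=J_n$. The standard linear resolution of $(t_1,t_2,t_3)^n$ [BE75] can be written as
$$0\to R_{n-1}\otimes T\xrightarrow{\ \iota\ }\mathcal T\otimes T\xrightarrow{\ U\ }R_n\otimes T\xrightarrow{\mathbf x\mapsto t}T,$$
where $\iota(u)=\sum_i t_i\,ue_i$ and $U(\xi)=\det(t,\mathbf x,\xi)$. It resolves a module of finite length, whose $\operatorname{Ext}^2(-,T)$ vanishes. Hence
$$\ker\iota^{\mathsf T}=\operatorname{im}U^{\mathsf T}. \tag{3}$$

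Define $\Gamma:R_n\to R_{n-1}^*$ by $\Gamma(f)(u)=\Phi(fu)$. Its kernel is $W$. Exchanging two arguments of the determinant gives
$$\Gamma U=-\iota^{\mathsf T}K. \tag{4}$$

Put $\mathcal M=UK^{-1}U^{\mathsf T}$, an alternating matrix. By (4), $\Gamma\mathcal M=-(U\iota)^{\mathsf T}=0$. So the columns of $\mathcal M$ lie in $(W\otimes T)\cap\operatorname{im}U$, which is the syzygy module of $J$.

Conversely, let $\sigma=U\xi$ lie in $W\otimes T$. Then $\iota^{\mathsf T}K\xi=0$ by (4). By (3), $K\xi=U^{\mathsf T}\varphi$ for some $\varphi$, and so $\sigma=\mathcal M\varphi$. Thus the columns of $\mathcal M$ generate the syzygy module.

Projection onto the coordinates in $S$ is an isomorphism $W\to\Bbbk^S$. Let $G$ be the coefficient matrix of the basis of $W$ that projects to the standard basis. Both the rows and the columns of $\mathcal M$ lie in $W\otimes T$, so $\mathcal M=G\mathcal M_{SS}G^{\mathsf T}$. Since $G^{\mathsf T}$ is surjective, $\mathcal M_{SS}=U_SK^{-1}U_S^{\mathsf T}$ presents $J$. Lemma 2.1 applies. ∎

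### Part 2

A suitable $P$ exists: take the indices of a basis of the row space of the alternating matrix $K$.

The form $K$ pairs degrees with sum $s-1$, and $\Lambda$ pairs degrees with sum $s$. So $K_{PP}^{-1}\Lambda_{PP}$ lowers the degree of a basis vector by one, and its $(s+1)$-st power is zero. Therefore $C_{PP}$ is invertible over $T$, and the matrix in the theorem is the Schur complement
$$M=C_{P'P'}-C_{P'P}C_{PP}^{-1}C_{PP'}.$$
It is homogeneous and alternating. It vanishes at $t=0$ because $|P|=\operatorname{rank}K$.

We use the Koszul complex of the regular sequence $\mathbf x-t$ on $A\otimes T$, which is a $T$-free resolution of $A$ (compare [Ku]). Its middle map is $d_2(\xi)=(\mathbf x-t)\times\xi$. Put $D=\dim A$. Ignoring shifts,
$$\operatorname{coker}d_2\cong\ker(A\otimes T\to A)\cong J\oplus T^{D-1}.$$
For the second isomorphism, use the basis of $A\otimes T$ consisting of $1$ and the elements $\mu(\mathbf x)-\mu(t)$, where $\mu$ runs over a monomial basis of $A_{>0}$.

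The perfect pairing $\Phi(\xi\cdot\eta)$ on $A^3$ identifies $d_2$ with the form $\Phi(\det(\mathbf x-t,\xi,\eta))$. Let $a$ run over a homogeneous basis of $A_{<s}$. The $D-1$ vectors $a(\mathbf x-t)$ lie in the radical of this form. Modulo $t$ they form a basis of $A\mathbf x$, so together with $\mathcal B$ they form a basis of $A^3\otimes T$.

In this basis the form is $0\oplus C$. Hence
$$\operatorname{coker}d_2\cong T^{D-1}\oplus\operatorname{coker}M.$$
The module $J$ is indecomposable and not free. The graded Krull–Schmidt theorem gives $\operatorname{coker}M\cong J$ up to a shift, and Lemma 2.1 applies. ∎

**Example 2.2.** For every even $n=2m$, part 1 covers ideals to which [EK] does not apply. In characteristic 2, take a linearly presented Artinian Gorenstein ideal $I$ with $2m+1$ generators of degree $m$ [BE77, §6]. By flatness of Frobenius, $J=I^{[2]}$ has resolution (1).

Since $2m+1>m+1$, every nonzero linear form $\ell$ divides some nonzero $g\in I_m$. Then $g^2/\ell$ is a nonzero element of $A_{n-1}$ killed by $\ell$. As $h_{n-1}=h_n$, the algebra $A$ fails the WLP over every extension of $\Bbbk$.

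## 3. Two reductions and a semistable bundle

Theorems B and C can be checked after extending the field. For the maximal rank statements this holds because they are open conditions and the field is infinite. From now on $\Bbbk$ is algebraically closed.

Let $n=\lceil s/2\rceil$. If $\ell$ is injective on $A_{n-1}$, then it is a weak Lefschetz element. Indeed, it is injective in lower degrees because the socle is $A_s$, and it is surjective in the remaining degrees by duality.

The next two constructions follow [BMMNZ, §2].

**Lowering the socle degree.** For a form $q\notin J$, the algebra $A^q=A/(0:q)$ is Gorenstein of socle degree $s-\deg q$. If $i+j\le s$, then
$$A_i\longrightarrow\bigoplus_q (A^q)_i\quad\text{is injective}, \tag{5}$$
where $q$ runs over the monomials of degree $j$ outside $J$.

**Adding points.** For $s=2n-1$, call $A$ *compressed* if $J_{n-1}=0$.

**Lemma 3.1.** *Let $s=2n-1$. There are a compressed algebra $A'$ of socle degree $s$ and nonzero vectors $p_1,\dots,p_r\in\Bbbk^3$ such that $A'_j\cong A_j\oplus\Bbbk^r$ for $j=n-1,n$. Under these isomorphisms a linear form $\ell$ acts as $\ell\oplus\operatorname{diag}(\ell(p_1),\dots,\ell(p_r))$.*

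*Proof.* Suppose $0\ne f\in J_{n-1}$. Choose $p$ with $f(p)\neq0$, and let $J'$ be the ideal of $\Phi+\operatorname{ev}_p$.

Let $g\in J'_j$ with $j\le n$. Apply this functional to $gfh$, where $h\in R_{n-j}$ and $h(p)\ne0$. We get $g(p)=0$, and then $g\in J$. So $J'_j=\{g\in J_j:g(p)=0\}$.

For $j=n-1,n$, the map $g\mapsto(g,g(p))$ is therefore an isomorphism $(R/J')_j\to A_j\oplus\Bbbk$. Repeat until the ideal is zero in degree $n-1$. ∎

For the rest of this section let $A$ be compressed with $s=2n-1$, and put $W=J_n$ and $b=n+1$. As in [HMNW] and [BK], we pass to the syzygy bundle. Sheafifying and twisting (2) gives an exact sequence on $\mathbb P^2$,
$$0\to\mathcal O(-b)\to F^*\xrightarrow{M}F\to\mathcal O(b)\to0,\qquad F=\mathcal O(1)^{n+1}\oplus\mathcal O^v,$$
with $M$ alternating. The image $E$ of $M$ is a symplectic bundle of rank $n+v$ and degree $0$. In particular $n-v$ is even.

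**Proposition 3.2.** *In any characteristic, every subsheaf of $E$ has degree at most $0$. That is, $E$ is semistable.*

*Proof.* For $r\ge1$ there are exact sequences
$$0\to(\wedge^{r-1}E)(-b)\to\wedge^rF^*\to\wedge^rE\to0,$$
$$0\to\wedge^{r-1}E\to\wedge^{r-1}F\to(\wedge^{r-2}E)(b)\to0,$$
where $\wedge^{-1}E=0$.

Since $H^0((\wedge^rF^*)(-1))=0$, the first sequence embeds $H^0((\wedge^rE)(-1))$ in $H^1((\wedge^{r-1}E)(-b-1))$. Line bundles on $\mathbb P^2$ have no $H^1$. So the second sequence shows that this last group is a quotient of $H^0((\wedge^{r-2}E)(-1))$.

By induction, $H^0((\wedge^rE)(-1))=0$ for all $r\ge0$. A subsheaf of rank $r$ and degree $d$ gives a nonzero map $\mathcal O(d)\to\wedge^rE$, so $d\le0$. ∎

The last step is Hoppe's criterion. The groups that occur are Koszul cycles and Koszul homology of $J$; see [SW] for the structure of the latter.

We will also use the subsheaf
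$$N=\ker\big(W\otimes\mathcal O(1)\to\mathcal O(n+1)\big)\subseteq E.$$
It has rank $n$, and its degree is the degree of the greatest common divisor of $W$. By Proposition 3.2, $\deg N=0$ and $W$ has finite base locus.

## 4. Proof of Theorem C

**Part 1.** We first reduce to a compressed algebra. Take a counterexample $V\subseteq A_i$ of minimal dimension. By (5), there is a form $q$ of degree $s-2i-1$ with $qV\ne0$. Put $V_0=V\cap(0:q)$. By minimality, $\dim A_1V_0\ge\dim V_0$.

Let $\bar V\cong V/V_0$ be the image of $V$ in $A^q$. The space $R_1\bar V$ is a quotient of $A_1V/A_1V_0$, so $\bar V$ is again a counterexample. We may therefore assume $s=2n-1$ and $i=n-1$. By Lemma 3.1 we may also assume that $A$ is compressed.

Use $t$ as coordinates on $\mathbb P^2$. Let $\mathcal Q$ be the cokernel of $t:\mathcal O(-1)\to\mathcal O^3$, a bundle of rank 2 and degree 1. Consider
$$\gamma:R_{n-1}\otimes\mathcal Q\to R_n\otimes\mathcal O(1),\qquad \xi\mapsto\det(t,\mathbf x,\xi).$$
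At the point $(1:0:0)$ this is $(\xi_2,\xi_3)\mapsto y\xi_3-z\xi_2$. By change of coordinates, at every point its kernel is $R_{n-2}\mathbf x$ and its image consists of the forms vanishing at that point. So $\mathcal K=\gamma^{-1}(W\otimes\mathcal O(1))$ is an extension
$$0\to R_{n-2}\otimes\mathcal O\to\mathcal K\to N\to0.$$
By Proposition 3.2, every subsheaf of $\mathcal K$ has degree at most $0$.

For $V\subseteq A_{n-1}=R_{n-1}$, the map $\gamma$ induces $V\otimes\mathcal Q\to(A_1V)\otimes\mathcal O(1)$. Its kernel lies in $\mathcal K$, and its image has degree at most $\dim A_1V$. Hence
$$\dim V=\deg(V\otimes\mathcal Q)\le\dim A_1V .$$

**Part 2.** That the matching property implies the Sperner property is due to Harima, Wachi and Watanabe [HWW, Proposition 8]. We include a proof.

Replacing an ideal by its ideal of lowest-degree forms does not decrease the minimal number of generators. So let $I$ be graded. It has $\sum_i(\dim I_i-\dim A_1I_{i-1})$ minimal generators. Put $n=\lceil s/2\rceil$.

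By part 1, the terms with $i\le n$ sum to at most $\dim I_n$. For $i>n$, apply part 1 to $V=(A_1I_{i-1})^\perp\subseteq A_{s-i}$. Since $A_1V\subseteq I_{i-1}^\perp$, we get $\operatorname{codim}A_1I_{i-1}\le\operatorname{codim}I_{i-1}$. So the terms with $i>n$ sum to at most $\operatorname{codim}I_n$. The total is at most $h_n$.

**Part 3.** We use the theorem of Derksen and Makam [DM], combined with the standard description of the null cone recalled there:

> Let $B_1,B_2,B_3$ be $m\times m$ matrices with $\dim\sum_jB_jV\ge\dim V$ for all subspaces $V$. Then for every $r\ge m$ there are $r\times r$ matrices $X_j$ such that $\sum_j B_j\otimes X_j$ is invertible.

Let $i<s/2$. By part 1 this applies to multiplication by $x,y,z$ from $(A^q)_i$ to $(A^q)_{i+1}$, for each monomial $q\notin J$ of degree $s-2i-1$. A general triple $X,Y,Z$ works for all these $i$ and $q$. By (5), the map in the theorem is then injective for $i<s/2$. Duality, applied to the transposed triple, gives surjectivity for $i\ge s/2$. ∎

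## 5. Proof of Theorem B

From now on $\operatorname{char}\Bbbk=0$. We use the Grauert–Mülich theorem [OSS, Ch. II, §2]: if a semistable bundle on $\mathbb P^2$ splits on a general line as $\bigoplus\mathcal O(a_i)$ with $a_1\ge a_2\ge\cdots$, then $a_i-a_{i+1}\le1$ for all $i$.

For $s=2n-1$ define
$$\varepsilon(A)=\operatorname{rank}\big(\mathbf x\times{-}:A_{n-1}^3\to A_n^3\big)-2h_{n-1}.$$
The kernel of this map contains $A_{n-2}\mathbf x$, so $\varepsilon(A)\le h_{n-1}-h_{n-2}$. The cross product with a nonzero vector has rank 2, so the construction of Lemma 3.1 preserves $\varepsilon$. If $A$ is compressed, the kernel has dimension $h_{n-2}+v$, and so $\varepsilon(A)=n-v$.

**Proposition 5.1.** *If $s=2n-1$ and $\varepsilon(A)\le3$, then $A$ has the WLP.*

*Proof.* By Lemma 3.1 we may assume that $A$ is compressed. Then $n-v\le2$, since $n-v$ is even.

By minimality of (2), $M$ maps the summand $\mathcal O^v$ of $F^*$ into $N$. It does so injectively, because the line bundle $\ker M$ projects nontrivially to $\mathcal O(-1)^{n+1}$.

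The quotient $\mathcal F=N/\mathcal O^v$ has degree 0 and rank 0 or 2. By Proposition 3.2, all its subsheaves have degree at most $0$. So its torsion has finite support, and $\mathcal F^{**}$ is zero or a semistable bundle of rank 2 and degree 0.

By Grauert–Mülich, $\mathcal F$ is trivial on a general line $L=\{\ell=0\}$. Hence so is $N$. Such a line misses the base locus of $W$, so
$$\ker\big(W\to H^0(\mathcal O_L(n))\big)=H^0(N|_L(-1))=0 .$$
This says that $\ell$ is injective on $A_{n-1}$. ∎

**Proposition 5.2.** *If $J$ is quadratically presented with $n=4$, then $A$ has the WLP.*

We prove this in Section 6. Assuming it, we finish the proof of Theorem B.

**Part 1.** For odd $s$ this follows from Proposition 5.1. Let $s=2n>0$, and let $q$ be a variable outside $J$. Theorem C(1) gives $\dim(0:q)_{n-2}\le\dim(0:q)_{n-1}$. So $A^q$, which has socle degree $2n-1$, also satisfies the hypothesis. A general $\ell$ is therefore injective on each $(A^q)_{n-1}$, and by (5) on $A_{n-1}$.

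**Part 2.** For any nonzero linear form $\ell$ we have $h_{n-1}-h_{n-2}\le\dim(A/\ell A)_{n-1}\le n$. So part 1 covers $s\le6$.

For $s=7$, Lemma 3.1 lets us assume that $A$ is compressed. If $v>0$, Proposition 5.1 applies. If $v=0$, Proposition 5.2 applies. The case $s=8$ follows from the case $s=7$ by (5).

**The last assertion.** By Stanley's theorem [St], the differences $h_i-h_{i-1}$ for $i\le s/2$ form the Hilbert function of a quotient of a polynomial ring in two variables. They equal $i+1$ up to some degree and are nonincreasing from there on. So $h_{n-1}-h_{n-2}\ge4$ forces $h_i-h_{i-1}\ge\min(i+1,4)$ for all $i\le n-1$. This gives $h_3=10$ and $h_{n-1}\ge4n-6$. ∎

## 6. Five quartics: proof of Proposition 5.2

Here $W=J_4$ has dimension 5 and no base points. The symplectic bundle $E=N$ has rank 4. It is a subbundle of $\mathcal O(1)^5$ and a quotient of $\mathcal O(-1)^5$.

For a point $p$ and a line $L=\{\ell=0\}$, let $W_p$ and $W_L$ be the subspaces of $W$ vanishing at $p$ and on $L$. Let $W|_L$ be the space of restrictions to $L$. Let $Q_\ell$ be the symmetric $10\times10$ matrix of the form $(f,g)\mapsto\Phi(\ell fg)$ on $R_3$. Then $W_L=\ell\cdot\ker Q_\ell$, and
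$$E|_L\cong\mathcal O(1)^a\oplus\mathcal O^{4-2a}\oplus\mathcal O(-1)^a,\qquad a=a(L)=\dim W_L\le2 .$$

If $a(L)=2$, the following two facts hold.

**(a)** *The space $W|_L$ has no linear syzygies.* Indeed,
$$E|_L\cong \big(W_L\otimes\mathcal O(1)\big)\oplus\ker\big(W|_L\otimes\mathcal O(1)\to\mathcal O(5)\big),$$
so the second summand is $\mathcal O(-1)^2$ and has no sections.

**(b)** *For $p\in L$, the plane $W_L$ is Lagrangian in the fibre $E(-1)_p=W_p$.* Indeed, the symplectic form vanishes on $\mathcal O_L(1)^2$ for degree reasons.

Suppose that $A$ fails the WLP. Then $a(L)\ge1$ for all $L$. By Proposition 3.2 and Grauert–Mülich, $a(L)=1$ for general $L$. We derive a contradiction in five steps.

We use the perfect $\mathrm{SL}_2$-invariant pairing of binary quartics,
$$\Big\langle\sum_r a_ry^{4-r}z^r,\ \sum_r b_ry^{4-r}z^r\Big\rangle=\sum_r(-1)^r\binom4r^{-1}a_rb_{4-r}. \tag{6}$$
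On any line it is defined up to a nonzero scalar. For a nonzero linear form $m$, we have $\langle u,m^4\rangle=0$ if and only if $m\mid u$.

### Step 1. A distinguished quartic and a distinguished point

The adjugate of $Q_\ell$ is symmetric of generic rank one, and its entries have degree 9 in $\ell$. By unique factorization,
$$\operatorname{adj}Q_\ell=\delta(\ell)\,f_\ell f_\ell^{\mathsf T}.$$
Here the coordinates of $f_\ell\in R_3$ are forms in $\ell$ of some degree $d$, with no common factor, and $\deg\delta=9-2d$. In particular $d\le4$. Also $\ell f_\ell\in W$ for every $\ell$.

The functional $\lambda_\ell=\Phi(f_\ell\,\cdot\,)$ on $R_4$ kills $W+\ell R_3$. It is nonzero whenever $f_\ell\neq0$.

On the dual plane let $\mathcal U=(R_1\otimes\mathcal O)/\mathcal O(-1)$, whose fibre at $\ell$ is $R_1/\Bbbk\ell$. Since $\det\mathcal U=\mathcal O(1)$, the pairing (6) makes $\lambda$ a nonzero section of
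$$(\operatorname{Sym}^4\mathcal U)^*(d)\cong(\operatorname{Sym}^4\mathcal U)(d-4).$$
The exact sequence
$$0\to R_3\otimes\mathcal O(-1)\to R_4\otimes\mathcal O\to\operatorname{Sym}^4\mathcal U\to0$$
shows that this bundle has no sections for $d<4$, and that its space of sections is $R_4$ for $d=4$.

So $d=4$, and there is a nonzero quartic $H\in R_4$ such that $\lambda_\ell$ is pairing with $H|_L$. Hence
$$\langle w|_L,H|_L\rangle=0\qquad\text{for all }w\in W\text{ and all lines }L. \tag{7}$$
Moreover $\delta$ is linear, so $\delta(\ell)=\ell(p)$ for some point $p$. Thus $a(L)=2$ for every line through $p$. Choose coordinates with $p=(1:0:0)$.

### Step 2. Every element of $W_p$ is singular at $p$

Differentiating the relation $\ell f_\ell\in W$ with respect to $\ell$, in a direction $m\in R_1$, gives $mf_\ell+\ell\,\partial_mf_\ell\in W$. So $W|_L$ contains all linear multiples of $f_\ell|_L$. If $p\in L$, fact (a) forces $f_\ell|_L=0$.

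Put $\ell_\tau=y-\tau z$ and $g(\tau)=\ell_\tau f_{\ell_\tau}\in W$. This polynomial in $\tau$ is nonzero, since the coordinates of $f$ have no common factor. Let $\ell_\tau^k$ be the exact power of $\ell_\tau$ dividing it in $R[\tau]$. We have just shown that $k\ge2$. So the span $\Sigma$ of all the $g(\tau)$ is a subspace of $W_p$ consisting of forms singular at $p$.

For general $\tau$ and $0\le j\le k$, the derivative $g^{(j)}(\tau)\in\Sigma$ vanishes to order exactly $k-j$ on $L_\tau=\{\ell_\tau=0\}$. Hence $\dim\Sigma\ge3$. Also $W_{L_\tau}$ is spanned by $g(\tau)$ and $g'(\tau)$, so it lies in $\Sigma$.

By (b), the symplectic complement of $\Sigma$ in $W_p$ lies in $W_{L_\tau}$ for general $\tau$. No nonzero quartic vanishes on infinitely many lines, so this complement is zero. Thus $\Sigma=W_p$.

### Step 3. The quartic $H$ vanishes at $p$

After adding a linear form in $y,z$ to $x$, we may assume that some element of $W\setminus W_p$ has no $x^3y$ or $x^3z$ term. By Step 2, no element of $W$ has such a term.

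For $\ell=\alpha y+\beta z$, let $\lambda'_\ell(u)$ be the coefficient of $\tau$ in $u(1,\tau\beta,-\tau\alpha)$. For $\ell\neq0$ this is a nonzero functional on $R_4$. It is linear in $\ell$ and kills $W+\ell R_3$. So $\lambda'_\ell=\Phi(f'_\ell\,\cdot\,)$ for a vector $f'_\ell\in\ker Q_\ell$ that is linear in $\ell$.

Suppose $H(p)\neq0$. If $m$ is a linear form in $y,z$ independent of $\ell$, then $\lambda'_\ell(m^4)=0$ and $\lambda_\ell(m^4)\ne0$. So $f_\ell$ and $f'_\ell$ are independent for every line through $p$.

On this pencil of lines, the kernels of the $Q_\ell$ therefore form a subbundle $\mathcal O(-4)\oplus\mathcal O(-1)$ of $\mathcal O_{\mathbb P^1}^{10}$. The quotient $\mathcal G$ has rank 8 and degree 5. The forms $Q_\ell$ induce an isomorphism $\mathcal G\cong\mathcal G^*(1)$. But $\mathcal G^*(1)$ has degree 3, a contradiction. Hence $H(p)=0$.

### Step 4. Two consequences of (7)

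**(c)** *Let $L=\{\ell=0\}$ be any line, and write $H=\ell^kH'$ with $k\ge0$ and $\ell\nmid H'$. Then $W|_L$ is orthogonal to $H'|_L\cdot H^0(\mathcal O_L(k))$, and $H'|_L$ has at least two distinct zeros.*

To prove this, temporarily take coordinates with $\ell=x$. Apply (7) to the line $x=\epsilon m(y,z)$, divide by $\epsilon^k$, and set $\epsilon=0$. This gives $W|_L\perp m^kH'|_L$, and the powers $m^k$ span $H^0(\mathcal O_L(k))$. If $H'|_L$ had at most one zero, then $W|_L$ would be orthogonal to the fourth power of a nonzero linear form. Then $W$ would have a base point. This proves (c).

Return to the coordinates with $p=(1:0:0)$. By Steps 2 and 3 we can write $w\in W_p$ and $H$ as
$$w=w_2x^2+w_3x+w_4,\qquad H=H_1x^3+H_2x^2+H_3x+H_4,$$
with $w_i,H_i\in\Bbbk[y,z]_i$. Apply (7) to the lines $x=m(y,z)$ and separate by degree in the coefficients of $m$. For each $k$ we obtain
$$\sum_{i+j=k}\langle w_im^{4-i},H_jm^{4-j}\rangle=0\qquad\text{for all }m=\alpha y+\beta z. \tag{$8_k$}$$

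For binary forms $u,v$ of degrees $i,j\le4$, there are nonzero constants $c_{ij}$ such that
$$\langle um^{4-i},vm^{4-j}\rangle=\begin{cases}c_{ij}\,(uv)(\beta,-\alpha),&i+j=4,\\ c_{ij}\operatorname{Jac}(u,v)(\beta,-\alpha),&i+j=5.\end{cases}$$
By $\mathrm{SL}_2$-invariance it suffices to check this for $m=z$. Write $u=u_0y^i+u_1y^{i-1}z+\cdots$, and similarly for $v$. Then (6) gives, in the two cases,
$$(-1)^j\binom4j^{-1}u_0v_0\qquad\text{and}\qquad(-1)^i\frac{(i-1)!\,(j-1)!}{24}\,(iu_0v_1-ju_1v_0),$$
as required.

We also use the following fact. If $u$ is a nonzero quadric, $v$ is a nonzero cubic and $\operatorname{Jac}(u,v)=0$, then $u^3$ is proportional to $v^2$, so $v$ is a cube.

### Step 5. The contradiction

Some $w\in W_p$ has $w_2\ne0$. Otherwise, on the line $y=0$, the two-dimensional restriction of $W_p$ would be spanned by $xz^3$ and $z^4$, contradicting (a).

Let $\mu\in\{1,2,3,4\}$ be the least index with $H_\mu\ne0$.

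*Case $\mu=4$.* Then $H\in\Bbbk[y,z]$, and (c) fails for any line through $p$.

*Case $\mu=3$.* Equation $(8_5)$ gives $\operatorname{Jac}(w_2,H_3)=0$, so $H_3$ is a cube. We may assume $H=xy^3+H_4$. Take $L=\{y=0\}$. If $y^3\nmid H_4$, then $H'|_L$ is a scalar times a power of $z$. If $y^3\mid H_4$, then $H'$ is linear. Both contradict (c).

*Case $\mu=2$.* Equation $(8_4)$ gives $w_2H_2=0$ for all $w\in W_p$, which is false.

*Case $\mu=1$.* We may assume $H_1=y$. If $w\in W_p$ has $w_2=0$, then $(8_4)$ gives $w_3=0$, and $(8_5)$ gives $w_4\in\Bbbk y^4$. Since $\dim W_p=4$, the map $w\mapsto w_2$ is therefore onto $\Bbbk[y,z]_2$.

Taking $w_2=z^2$ in $(8_4)$ shows that $y\mid H_2$. After the substitution $x\mapsto x-H_2/(3y)$ we have $H_2=0$. Now $(8_4)$ gives $w_3=0$ for all $w\in W_p$. Then $(8_6)$ reads $\langle w_2m^2,H_4\rangle=0$ for all $w_2$ and $m$, so $H_4=0$. Thus
$$H=x(x^2y+H_3).$$

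Apply (c) to $L=\{x=0\}$. It shows that $H_3$ is neither zero nor a cube, and that $\dim W|_L\le3$. Hence some nonzero $w\in W_p$ vanishes on $L$. This element has the form $w=w_2x^2$. For it, $(8_5)$ gives $\operatorname{Jac}(w_2,H_3)=0$, so $H_3$ is a cube. This is a contradiction.

All four cases are impossible, so $A$ has the WLP. This proves Proposition 5.2 and completes the proof of Theorem B. ∎

## References

- **[AAISY]** N. Abdallah, N. Altafi, A. Iarrobino, A. Seceleanu, J. Yaméogo, *Lefschetz properties of some codimension three Artinian Gorenstein algebras*, arXiv:2203.01258.
- **[BE75]** D. Buchsbaum, D. Eisenbud, *Generic free resolutions and a family of generically perfect ideals*, Adv. Math. 18 (1975).
- **[BE77]** D. Buchsbaum, D. Eisenbud, *Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3*, Amer. J. Math. 99 (1977), 447–485.
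- **[BK]** H. Brenner, A. Kaid, *Syzygy bundles on $\mathbb P^2$ and the weak Lefschetz property*, arXiv:math/0604406.
- **[BMMN]** M. Boij, J. Migliore, R. M. Miró-Roig, U. Nagel, *The weak Lefschetz property for artinian Gorenstein algebras of small Sperner number*, arXiv:2406.17943.
- **[BMMNZ]** M. Boij, J. Migliore, R. M. Miró-Roig, U. Nagel, F. Zanello, *On the weak Lefschetz property for artinian Gorenstein algebras of codimension three*, J. Algebra 403 (2014), 48–68.
- **[DM]** H. Derksen, V. Makam, *Polynomial degree bounds for matrix semi-invariants*, Adv. Math. 310 (2017), 44–63.
- **[EK]** S. El Khoury, A. Kustin, *Quadratically presented Gorenstein ideals*, arXiv:2206.09473.
- **[EK15]** S. El Khoury, A. Kustin, *The explicit minimal resolution constructed from a Macaulay inverse system*, J. Algebra 440 (2015), 145–186.
- **[HMNW]** T. Harima, J. Migliore, U. Nagel, J. Watanabe, *The weak and strong Lefschetz properties for Artinian K-algebras*, J. Algebra 262 (2003), 99–126.
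- **[HWW]** T. Harima, A. Wachi, J. Watanabe, *The EGH conjecture and the Sperner property of complete intersections*, arXiv:1601.06928.
- **[Ja]** O. Javadekar, *On the weak Lefschetz property of Artinian Gorenstein algebras of codimension three in arbitrary characteristic*, arXiv:2608.27232.
- **[Ku]** M. Kunte, *Gorenstein modules of finite length*, arXiv:0807.2956.
- **[LO]** J. M. Landsberg, G. Ottaviani, *Equations for secant varieties of Veronese and other varieties*, Ann. Mat. Pura Appl. 192 (2013).
- **[MM]** J. Migliore, R. M. Miró-Roig, *Ideals of general forms and the ubiquity of the weak Lefschetz property*, arXiv:math/0205133.
- **[OSS]** C. Okonek, M. Schneider, H. Spindler, *Vector Bundles on Complex Projective Spaces*, Birkhäuser, 1980.
- **[St]** R. Stanley, *Hilbert functions of graded algebras*, Adv. Math. 28 (1978), 57–83.
- **[SW]** S. Sam, J. Weyman, *Koszul homology of codimension 3 Gorenstein ideals*, Proc. Amer. Math. Soc. 142 (2014).
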